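\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\m}{\mathcal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obser}[theorem]{Observation}

\title{A short proof of the structure theorem\\ for large cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Kupavskii recently proved a structure theorem for large cross-intersecting families, which bounds their sizes in terms of intersection-minimal subfamilies of their diversity parts. We give a short proof of this theorem in its full range. The only outside input is the Kruskal--Katona theorem, in lexicographic form and in the form due to Lov\'asz. A weighted double count treats small diversity, a concavity argument treats intermediate diversity, and a single shift rules out large diversity.
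\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$, and let $\binom Xk$ be the family of $k$-subsets of $X$. A family is \emph{intersecting} if no two of its members are disjoint. For a family $\m F$ and an element $z$, put
\[
\m F(z)=\{F\setminus\{z\}: z\in F\in\m F\},\qquad \m F(\bar z)=\{F\in\m F: z\notin F\}.
\]
The \emph{degree} of $z$ is $|\m F(z)|$. If $z$ is an element of maximum degree, chosen arbitrarily, then $\m F_\gamma=\m F(\bar z)$ is the \emph{diversity part} of $\m F$, and its size $\gamma(\m F)$ is the \emph{diversity}.

Erd\H os, Ko and Rado \cite{EKR} found the largest intersecting family in $\binom{[n]}k$, and Hilton and Milner \cite{HM} found the largest one of positive diversity. Frankl \cite{Fr} and Kupavskii and Zakharov \cite{KZ} bounded the size in terms of the maximum degree and of the diversity. Kupavskii then obtained a bound that depends on the shape of the diversity part. We write $\cap\m M$ for the intersection of all members of $\m M$.

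\begin{definition}
A non-empty family $\m M$ is \emph{intersection-minimal} if $|\m M|=1$, or if deleting any one member enlarges $\cap\m M$.
\end{definition}

\begin{theorem}[Kupavskii \cite{K1,K2}]\label{thm:K}
Let $n>2k\ge8$, and let $\m F\subset\binom{[n]}k$ be an intersecting family in which $1$ has maximum degree. Let $\m M\subset\m F(\bar1)$ be intersection-minimal with $|\cap\m M|\ge3$. Then $|\m F|$ is at most $|\m M|$ plus the number of $k$-sets that contain $1$ and meet every member of $\m M$.
\end{theorem}

Two families are \emph{cross-intersecting} if each member of one meets each member of the other. Frankl and Kupavskii \cite{FK} extended the diversity bound of \cite{KZ} to such pairs, and Huang and Kupavskii \cite{HK} did the same for Theorem~\ref{thm:K}. Their result is the subject of this paper.

\begin{theorem}[Huang--Kupavskii \cite{HK}]\label{thm:main}
Let $a\ge b\ge4$ and $n>a+b$, and let $\m A\subset\binom{[n]}a$ and $\m B\subset\binom{[n]}b$ be cross-intersecting. Let $\m M\subset\m A_\gamma$ and $\m T\subset\m B_\gamma$ be intersection-minimal, with $|\cap\m M|\ge a-b+3$ and $|\cap\m T|\ge3$. Place cross-intersecting copies of $\m M$ and $\m T$ on $[2,n]$. Let $\m A'$ consist of the copy of $\m M$ and all $a$-sets that contain $1$ and meet every member of the copy of $\m T$. Define $\m B'$ symmetrically. If
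\[
|\m A|\ge|\m A'|\quad\text{and}\quad|\m B|\ge|\m B'|,
\]
then $\m A$ and $\m B$ have the same elements of maximum degree, $|\m A|=|\m A'|$ and $|\m B|=|\m B'|$.
\end{theorem}

\noindent{\bf The method.}
The proof in \cite{HK}, the only earlier one known to us, compares the sums $|\m A|+|\m B|$ and $|\m A'|+|\m B'|$. For $a>b$ this comparison needs $\gamma(\m A)$ to be very small. Most of that proof is spent on lowering the diversities by shifts that keep copies of $\m M$ and $\m T$ intact. It also calls on Theorem~\ref{thm:K}, the stability theorem of \cite{FK}, a correlation inequality and several bounds on sums of sizes. We need none of these.

Instead, we give $|\m B|$ the weight $\rho=\binom{n-4}{a-2}/\binom{n-4}{b-2}$. One double count then covers all diversities up to $\binom{n-3}{a-2}$ and $\binom{n-3}{b-2}$. Next, a concavity argument shows that there is a wide gap in the possible degrees, apart from one exceptional value. Finally, we shift towards an element of maximum degree and show that no shift can cross the gap. This last step uses only the sizes of the families, so $\m M$ and $\m T$ need no protection.

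Several ingredients are borrowed. The weight $\rho$, the threshold $K$ below and the plan of lowering the diversity in controlled steps come from \cite{FK}, which builds on \cite{KZ}. Comparing opposite blocks of sets is the bipartite switching idea of \cite{KZ,K1}, and the order in which we examine elements in Section~\ref{sec:small} follows \cite{K1,HK}. Our shift is a version of Daykin's \cite{Da}. Its cross-intersecting form appears in \cite{FK}, and directing it at a prescribed element is the simplest case of the $S^Q_{U,V}$-shift of \cite{HK}. What we add is the weighted inequality relative to $\m M$ and $\m T$, the concavity argument, and the one-step analysis at an element of maximum degree.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:pre} collects the tools. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from four lemmas, which are proved in Sections~\ref{sec:lower}--\ref{sec:large}.

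\section{Preliminaries}\label{sec:pre}

Given $\m F\subset\binom Xk$, an $r$-subset of $X$ is a \emph{neighbour} of $\m F$ if it is disjoint from some member of $\m F$. In the \emph{lex order} on the $k$-subsets of an ordered set, $F$ precedes $G$ if the least element of $F\triangle G$ lies in $F$. The following form of the Kruskal--Katona theorem was observed by Hilton (see \cite{FK}).

\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{thm:KK}
Let $|X|\ge k+r$. If $\m F\subset\binom Xk$ and $\m G\subset\binom Xr$ are cross-intersecting, then so are the initial segments of the lex orders on $\binom Xk$ and $\binom Xr$ of sizes $|\m F|$ and $|\m G|$.
\end{theorem}

\begin{corollary}\label{cor:KK}
In the same setting, let $1\le i\le k$. If $|\m G|\ge\binom{|X|}r-\binom{|X|-i}r$, then $|\m F|\le\binom{|X|-i}{k-i}$. If the first inequality is strict, so is the second.
\end{corollary}

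\begin{proof}
Pass to initial segments, and let $I$ be the set of the first $i$ elements. Then $\m G$ contains all $r$-sets that meet $I$, so every member of $\m F$ contains $I$. Any further member of $\m G$ is disjoint from some $k$-set containing $I$.
\end{proof}

The \emph{shadow} $\partial\m H$ of a family $\m H$ consists of the sets obtained by deleting one element from a member of $\m H$.

\begin{theorem}[Lov\'asz \cite{Lo}; see also \cite{Ke}]\label{thm:L}
Let $\m H$ be a family of $\binom xs$ sets of size $s\ge2$, where $x\ge s$ is real. Then $|\partial\m H|\ge\binom x{s-1}$. Equality holds only if $x$ is an integer and $\m H$ consists of all $s$-subsets of an $x$-set.
\end{theorem}

\begin{corollary}\label{cor:L}
Let $k\ge2$, $r\ge1$ and $|X|>k+r$. If $\m F\subset\binom Xk$ has $\binom{|X|-2}{k-2}$ members and at most $\binom{|X|-2}r$ neighbours of size $r$, then $\m F$ consists of all $k$-sets containing a fixed pair.
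\end{corollary}

\begin{proof}
Put $s=|X|-k>r$. The complements of the members of $\m F$ form a family $\m H$ of $\binom{|X|-2}s$ sets of size $s$, and the neighbours of $\m F$ are their $r$-subsets. If $|\partial\m H|>\binom{|X|-2}{s-1}$, then repeated use of Theorem~\ref{thm:L} gives more than $\binom{|X|-2}r$ neighbours. So the case of equality applies to $\m H$.
\end{proof}

From now on $n,a,b$ are as in Theorem~\ref{thm:main}. Put
\[
e=n-a-b\ge1,\qquad h(i)=\binom{i+e}e.
\]
The quotient $h(i+1)/h(i)=1+e/(i+1)$ exceeds $1$ and decreases in $i$. Thus $h$ is strictly increasing, and $h(i+a-b)/h(i)$ is non-increasing. Note also that $\binom{i+j+e}j/\binom{i+j+e}i=h(j)/h(i)$.

Let $|X|=k+r+e$, and let $P,Q\subset X$ be disjoint, with $|P|\le k$ and $|Q|\le r$. The \emph{block} of $(P,Q)$ consists of the $k$-sets that contain $P$ and avoid $Q$. The \emph{opposite block} consists of the $r$-sets that contain $Q$ and avoid $P$.

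\begin{lemma}\label{lem:block}
A subfamily $\m F$ of the block of $(P,Q)$ has at least $\frac{h(r-|Q|)}{h(k-|P|)}\,|\m F|$ neighbours in the opposite block. Equality holds only if $\m F$ is empty or is the whole block.
\end{lemma}

\begin{proof}
Join two sets, one from each block, if they are disjoint. In this bipartite graph the $k$-sets have degree $h(r-|Q|)$ and the $r$-sets have degree $h(k-|P|)$. Counting edges gives the bound. In case of equality, $\m F$ and its neighbours form a union of components. The graph is connected, because $e\ge1$ and so two $k$-sets of the block that differ in one element have a common neighbour.
\end{proof}

Let $U,V$ be disjoint sets of equal size. We say that $(U,V)$ \emph{moves} $F\in\m F$ if $F\cap(U\cup V)=V$ and $(F\setminus V)\cup U\notin\m F$. Given an element $z$ and a pair $(\m F,\m G)$ of uniform families, consider all $(U,V)$ with $z\in U$ that move a member of $\m F$ or of $\m G$. Choose one with $|U|$ as small as possible, and replace each moved set $F$, in both families, by $(F\setminus V)\cup U$. We call this a \emph{$z$-shift}. It preserves both sizes, fixes all members containing $z$, and increases $|\m F(z)|+|\m G(z)|$.

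\begin{lemma}\label{lem:shift}
\emph{(i)} If $\m F\subset\binom Xk$ has a member avoiding $z$ and lacks some $k$-set containing $z$, then $(\m F,\m G)$ admits a $z$-shift.

\emph{(ii)} A $z$-shift of a cross-intersecting pair is cross-intersecting.
\end{lemma}

\begin{proof}
(i) If $z\notin F\in\m F$ and $z\in F'\notin\m F$, then $(F'\setminus F,F\setminus F')$ moves $F$.

(ii) Suppose not. By symmetry, some moved set $F\in\m F$ has its image $(F\setminus V)\cup U$ disjoint from a member $G$ of the shifted $\m G$. Since $z\notin G$, the set $G$ is an unmoved member of $\m G$. It avoids $U$, and $V'=G\cap F$ is a non-empty subset of $V$. Choose $U'\subset U$ with $z\in U'$ and $|U'|=|V'|$. Then $(U',V')$ does not move $G$: this is clear if $V'=V$, and follows from the minimality of $|U|$ otherwise. So $(G\setminus V')\cup U'\in\m G$. This set is disjoint from $F$, a contradiction.
\end{proof}

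\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $j=1,2,3$ put $a_j=\binom{n-4}{a-j}$ and $b_j=\binom{n-4}{b-j}$, and let
\[
\rho=\frac{a_2}{b_2}=\frac{h(a-2)}{h(b-2)}\ge1,\qquad K=2a_2+a_3,\qquad m=|\cap\m M|,\qquad L_j=\binom{n-1-j}{a-j}.
\]
We use the following identities, and their analogues for $b$, without comment:
\[
\binom{n-3}{a-2}=a_2+a_3,\qquad \binom{n-2}{a-1}=a_1+2a_2+a_3,\qquad \binom{n-1}{a-1}-a_1=\binom{n-2}{a-2}+2a_2+a_3.
\]
For a family $\m F$ of $a$-subsets of an $(n-1)$-set, let $N(\m F)$ be the number of its neighbours of size $b-1$. For a family of $b$-subsets, let $N(\m F)$ count the neighbours of size $a-1$. Then
\begin{equation}\label{eq:sizes}
|\m A'|=\binom{n-1}{a-1}-N(\m T)+|\m M|,\qquad |\m B'|=\binom{n-1}{b-1}-N(\m M)+|\m T|.
\end{equation}
If $a=b$, the theorem is symmetric in the two families, and in that case we assume $|\m M|\ge|\m T|$.

The first lemma is the only place where the shape of $\m M$ and $\m T$ matters, apart from a bound on their sizes.

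\begin{lemma}\label{lem:small}
Let $|X|=n-1$.
\begin{itemize}
\item[(i)] If $\m M\subset\m F\subset\binom Xa$ and $|\m F|\le a_2+a_3$, then $N(\m F)-N(\m M)\ge(|\m F|-|\m M|)/\rho$.
\item[(ii)] If $\m T\subset\m F\subset\binom Xb$ and $|\m F|\le b_2+b_3$, then $N(\m F)-N(\m T)\ge\rho\,(|\m F|-|\m T|)$.
\end{itemize}
\end{lemma}

The second lemma gives the lower bounds that we need.

\begin{lemma}\label{lem:lower}
We have
\begin{align}
|\m A'|-\tbinom{n-2}{a-2}-K&\ge|\m M|+\rho\,(b_3-|\m T|)\ge L_m,\label{eq:lowA}\\
|\m B'|-\tbinom{n-2}{b-2}&>b_2+3b_3.\label{eq:lowB}
\end{align}
\end{lemma}

Call a cross-intersecting pair $\m A\subset\binom{[n]}a$, $\m B\subset\binom{[n]}b$ \emph{large} if $|\m A|\ge|\m A'|$ and $|\m B|\ge|\m B'|$. A large pair need not contain $\m M$ or $\m T$. To an element $z$ we attach the numbers
\[
x_1=|\m A(z)|-\tbinom{n-2}{a-2},\quad x_2=|\m A(\bar z)|,\qquad y_1=|\m B(z)|-\tbinom{n-2}{b-2},\quad y_2=|\m B(\bar z)|.
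\]
Every other element has degree at most $\binom{n-2}{a-2}+x_2$ in $\m A$. So $z$ has maximum degree in $\m A$ if $x_1\ge x_2$, and it is the only such element if $x_1>x_2$. The same holds for $\m B$ with $y_1,y_2$. We call $z$
\begin{itemize}
\item \emph{heavy} if $x_1\ge K$;
\item \emph{light} if $x_2\ge K$;
\item \emph{balanced} if $x_1=x_2=a_2+a_3$ and $y_1=y_2=b_2+b_3$.
\end{itemize}

\begin{obser}\label{obs}
Let $(\m A,\m B)$ be large.
\begin{itemize}
\item[(i)] If $z$ is heavy, then $y_2\le b_3$, $y_1>b_2+2b_3$ and $x_2<a_2+a_3$.
\item[(ii)] If $z$ is light, then $y_1\le b_3$ and $y_2>b_2+2b_3$.
\end{itemize}
\end{obser}

\begin{proof}
Take $z=1$. The pairs $(\m A(1),\m B(\bar1))$ and $(\m A(\bar1),\m B(1))$ are cross-intersecting on $[2,n]$, and $y_1+y_2>b_2+3b_3$ by \eqref{eq:lowB}.

(i) Since $|\m A(1)|\ge\binom{n-1}{a-1}-a_1$, Corollary~\ref{cor:KK} with $i=3$ gives $y_2\le b_3$. Hence $y_1>b_2+2b_3$, so $|\m B(1)|>\binom{n-1}{b-1}-\binom{n-3}{b-1}$. The corollary with $i=2$ gives $x_2<a_2+a_3$.

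(ii) The first $K$ sets of $\binom{[2,n]}a$ are those containing $\{2,3\}$ or $\{2,4\}$. A $(b-1)$-set meeting all of them contains $2$ or $\{3,4\}$. So $y_1\le b_3$ by Theorem~\ref{thm:KK}.
\end{proof}

The last two lemmas describe the gap and show on which side of it an element of maximum degree lies.

\begin{lemma}\label{lem:mid}
Let $(\m A,\m B)$ be large. If $z$ is neither heavy nor light, then $z$ is balanced, $|\m A|=|\m A'|$ and $|\m B|=|\m B'|$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $(\m A,\m B)$ be large. Then no element of maximum degree in $\m B$ is light.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $z$ have maximum degree in $\m B$. By Lemma~\ref{lem:large}, it is not light.

Suppose that $z$ is heavy. Observation~\ref{obs}(i) gives $x_1>x_2$ and $y_1>y_2$, so $z$ is the unique element of maximum degree in each family. Hence $\m M\subset\m A(\bar z)$ and $\m T\subset\m B(\bar z)$, and the same observation shows that Lemma~\ref{lem:small} applies to $\m A(\bar z)$ and $\m B(\bar z)$. We have $|\m A(z)|\le\binom{n-1}{a-1}-N(\m B(\bar z))$ and $|\m B(z)|\le\binom{n-1}{b-1}-N(\m A(\bar z))$. With \eqref{eq:sizes}, this yields
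\begin{align*}
0\le|\m A|-|\m A'|&\le(x_2-|\m M|)-\rho\,(y_2-|\m T|),\\
0\le|\m B|-|\m B'|&\le(y_2-|\m T|)-(x_2-|\m M|)/\rho.
\end{align*}
The first right-hand side is $-\rho$ times the second, so both vanish.

Otherwise Lemma~\ref{lem:mid} shows that $z$ is balanced and gives the two equalities. A balanced element has maximum degree in both families. Conversely, let $w$ have maximum degree in $\m A$ or in $\m B$. Then $w$ has the same $x_1,x_2$ as $z$, or the same $y_1,y_2$. By the definitions and Observation~\ref{obs}, $w$ is neither heavy nor light, so it is balanced. Thus, in each family, the elements of maximum degree are exactly the balanced ones.
\end{proof}

\section{The lower bounds: Proof of Lemma \ref{lem:lower}}\label{sec:lower}

Let $\m Y=\{Y_1,\dots,Y_\ell\}$ be an intersection-minimal family of $k$-sets with $\ell\ge2$. For each $i$ there is an element $v_i$ that lies in every member of $\m Y$ except $Y_i$. Since $Y_1$ contains $\cap\m Y$ and $v_2,\dots,v_\ell$, we get $\ell\le k-|\cap\m Y|+1$. In particular,
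\begin{equation}\label{eq:MT}
1\le|\m M|,|\m T|\le b-2.
\end{equation}

Apply Lemma~\ref{lem:small}(ii) to the family of all $b$-subsets of $X$ containing three fixed elements of $\cap\m T$. It has $b_3$ members and $a_1$ neighbours, so $|\m T|\le b_3$ and $N(\m T)\le a_1-\rho(b_3-|\m T|)$. By \eqref{eq:sizes}, this is the first inequality in \eqref{eq:lowA}. The middle term of \eqref{eq:lowA} is at least $b_3+|\m M|-|\m T|$. If $a=b$, this is at least $b_3=L_3\ge L_m$ by our convention. If $a>b$, then
\[
L_m\le L_{a-b+3}\le\binom{n-5}{b-3}=b_3-\binom{n-5}{b-4}\le b_3-(b-3),
\]
and \eqref{eq:MT} completes the proof of \eqref{eq:lowA}.

In the same way, Lemma~\ref{lem:small}(i) gives $N(\m M)\le b_1-(a_3-|\m M|)/\rho$. Since
\[
\frac{a_3}{a_2}=\frac{a-2}{n-a-1}\ge\frac{b-2}{n-b-1}=\frac{b_3}{b_2},
\]
we have $a_3/\rho\ge b_3$, so $N(\m M)\le b_1-b_3+|\m M|$. Hence $|\m B'|-\binom{n-2}{b-2}\ge2b_2+2b_3-(b-3)$, by \eqref{eq:sizes} and \eqref{eq:MT}. Finally, $b_3/b_2\le(b-2)/b$ and $b_2\ge\binom b2$, so $b_2-b_3\ge b-1$. This proves \eqref{eq:lowB}.\qed

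\section{Small diversity: Proof of Lemma \ref{lem:small}}\label{sec:small}

Let $(\m Y,k,r)$ be $(\m M,a,b-1)$ in part (i) and $(\m T,b,a-1)$ in part (ii). In both parts $|X|=k+r+e$ and $|\m F|\le\binom{|X|-2}{k-2}$. Write $S=\cap\m Y$, $s=|S|$ and $\ell=|\m Y|$, and fix distinct $z,z'\in S$.

\medskip
\noindent{\bf Step 1: we may assume that all members of $\m F$ contain $z$ and $z'$.}
Let $\m G$ be the family of $r$-sets that are not neighbours of $\m F$. Apply $z$-shifts to $(\m F,\m G)$ for as long as possible. They preserve $|\m F|$ and fix the members of $\m Y$. By Lemma~\ref{lem:shift}(ii), the new $\m F$ has no more neighbours than the old one. By Lemma~\ref{lem:shift}(i), in the end either all members of $\m F$ contain $z$, or $\m F$ includes all $k$-sets through $z$. The bound on $|\m F|$ excludes the second alternative.

The neighbours of $\m F$ are now those of $\m F(z)$ in $X\setminus\{z\}$. Repeat the argument for $\m F(z)$ and $z'$. This time, in the second alternative, the bound on $|\m F|$ leaves no room for members avoiding $z'$.

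\medskip
\noindent{\bf Step 2: splitting $\m F\setminus\m Y$ into blocks.}
Order $X$ so that $z,z'$ come first, then the rest of $S$, and then, if $\ell\ge2$, the elements $v_1,\dots,v_\ell$ of Section~\ref{sec:lower}. Given $F\in\m F\setminus\m Y$, start with $P=Q=\emptyset$ and repeat the following step until $Q$ meets every member of $\m Y$.
\begin{quote}
Take the first element outside $P$ that lies in some member of $\m Y$ disjoint from $Q$. Add it to $P$ if it lies in $F$, and to $Q$ otherwise.
\end{quote}
Such an element exists, since $P\subset F$ and $F$ contains no member of $\m Y$. The set $F$ lies in the block of the final pair $(P,Q)$, which we call its \emph{outcome}. Put $p=|P|$ and $q=|Q|\ge1$. By Step~1 we have $p\ge2$. We claim that
\begin{equation}\label{eq:pq}
q=1\quad\text{or}\quad p\ge q+s-2.
\end{equation}
If $S\not\subset F$, then $q=1$. Otherwise $S\subset P$ and $\ell\ge2$. If $v_i$ is the first of $v_1,\dots,v_\ell$ outside $F$, then it enters $Q$ and leaves only $Y_i$ to be met, so $q=2$ and $p\ge s$. If $F$ contains all the $v_i$, then $p\ge s+\ell$. Here $q\le\ell$, since each element added to $Q$ meets a new member of $\m Y$. This proves \eqref{eq:pq}.

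\medskip
\noindent{\bf Step 3: counting neighbours.}
In part (i), if $q=1$, then $h(r-q)/h(k-p)=h(b-2)/h(a-p)\ge1/\rho$. If $q>1$, then \eqref{eq:pq} and $s\ge a-b+3$ give $r-q\ge k-p$, so this ratio is at least $1\ge1/\rho$. In part (ii) we always have $p\ge q+1$, so
\[
\frac{h(r-q)}{h(k-p)}\ge\frac{h(a-1-q)}{h(b-1-q)}\ge\frac{h(a-2)}{h(b-2)}=\rho.
\]
In all cases $q\le r$, so Lemma~\ref{lem:block} applies to the sets with a given outcome.

Two runs with different outcomes agree until one of them adds an element to $P$ while the other adds it to $Q$. Hence the opposite blocks of different outcomes are disjoint. They contain no neighbour of $\m Y$, because $Q$ meets every member of $\m Y$. Summing the bound of Lemma~\ref{lem:block} over all outcomes proves both parts.\qed

\section{Intermediate diversity: Proof of Lemma \ref{lem:mid}}\label{sec:mid}

Take $z=1$ and put $x_0=x_1+x_2-K=|\m A|-\binom{n-2}{a-2}-K$. By \eqref{eq:lowA} and the hypothesis,
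\[
L_m\le x_0<x_i<K\qquad(i=1,2).
\]
Let $\m L_x$ be the family of the first $x$ sets of $\binom{[3,n]}{a-1}$ in lex order, and let $\nu(x)$ be the number of its neighbours in $\binom{[3,n]}{b-1}$. We claim that
\begin{equation}\label{eq:y}
y_2\le\binom{n-2}{b-1}-\nu(x_1),\qquad y_1\le\binom{n-2}{b-1}-\nu(x_2).
\end{equation}
To see this, replace $\m A(1),\m A(\bar1),\m B(1),\m B(\bar1)$ by initial segments on $[2,n]$, using Theorem~\ref{thm:KK}. Then $\m A(1)$ consists of $\m L_{x_1}$ and all $(a-1)$-sets through $2$. So every member of $\m B(\bar1)$ contains $2$, and its remaining part is not a neighbour of $\m L_{x_1}$. Likewise, $\m A(\bar1)=\{F\cup\{2\}:F\in\m L_{x_2}\}$. At least $y_1$ members of $\m B(1)$ avoid $2$, and none of these is a neighbour of $\m L_{x_2}$. This proves \eqref{eq:y}.

Let $\psi$ be the piecewise linear function on the real interval $[L_m,K]$ with nodes $L_m<L_{m-1}<\dots<L_2<K$ and values
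\[
\psi(L_j)=\binom{n-1-j}{b-1},\qquad\psi(K)=b_1+2b_2.
\]
Its slope on $[L_{j+1},L_j]$ is $\binom{n-2-j}{b-2}/\binom{n-2-j}{a-j}=h(b-2)/h(a-j)$, and its slope on $[L_2,K]$ is $1/\rho$. So $\psi$ is concave. Its slope equals $1/\rho$ to the right of $L_3$ and is strictly larger to the left of $L_3$. We claim that, for integers $x\in[L_m,K]$,
\begin{equation}\label{eq:nu}
\nu(x)\ge\psi(x),\quad\text{with equality only if $x$ is a node.}
\end{equation}
Indeed, the lex order begins with the $L_m$ sets containing $[3,m+1]$. Their neighbours are the $\psi(L_m)$ sets avoiding $[3,m+1]$. Between consecutive nodes, the order then runs through the blocks of $([3,j+1],\{j+2\})$ for $j=m-1,\dots,2$, and finally through the block of $(\{4\},\{3\})$. The opposite blocks are pairwise disjoint, and their members meet $[3,m+1]$. For each of these blocks, the ratio in Lemma~\ref{lem:block} is the corresponding slope of $\psi$. So that lemma gives \eqref{eq:nu}.

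Since $x_1+x_2=x_0+K$, concavity gives
\begin{equation}\label{eq:conc}
\psi(x_1)+\psi(x_2)\ge\psi(x_0)+\psi(K),
\end{equation}
with equality only if $\psi$ is linear on $[x_0,K]$. Next, apply Lemma~\ref{lem:small}(i) to the family of all $a$-subsets of $X$ containing $\cap\m M$, which has $L_m$ members and $\psi(L_m)$ neighbours. Together with \eqref{eq:lowA}, this gives
\begin{equation}\label{eq:psi}
\psi(x_0)\ge\psi(L_m)+\frac{x_0-L_m}\rho\ge N(\m M)+\frac{x_0-|\m M|}\rho\ge N(\m M)+b_3-|\m T|.
\end{equation}
Combining \eqref{eq:y}--\eqref{eq:psi} with $\psi(K)=\binom{n-2}{b-1}-b_3$, we obtain
\[
|\m B|=\binom{n-2}{b-2}+y_1+y_2\le\binom{n-1}{b-1}+b_3-\psi(x_0)\le\binom{n-1}{b-1}-N(\m M)+|\m T|=|\m B'|.
\]

As the pair is large, equality holds throughout. In particular $|\m B|=|\m B'|$, and equality in the last step of \eqref{eq:psi} forces $|\m A|=|\m A'|$, by \eqref{eq:lowA}. Equality in \eqref{eq:nu} makes $x_1$ and $x_2$ nodes, so both are at most $L_2=a_2+a_3$. Equality in \eqref{eq:conc} gives $x_0\ge L_3=a_3$, so $x_1+x_2\ge2(a_2+a_3)$. Hence $x_1=x_2=a_2+a_3$, and equality in \eqref{eq:y} gives $y_1=y_2=b_2+b_3$.\qed

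\section{Large diversity: Proof of Lemma \ref{lem:large}}\label{sec:large}

Suppose the lemma is false. Among all large pairs in which $1$ is light and has maximum degree in $\m B$, choose one with $x_2+y_2$ minimal. By Observation~\ref{obs}(ii) and Lemma~\ref{lem:shift}(i), it admits a $1$-shift. Let $(U,V)$ define this shift, let $(\m A^*,\m B^*)$ be the resulting large pair, and let $\delta$ be the number of members of $\m B$ that move.

In passing from $\m B$ to $\m B^*$, the degree of each element of $U$ grows by $\delta$, and no other degree grows. So $1$ has maximum degree in $\m B^*$. By minimality, $1$ is not light in the new pair, and by Lemma~\ref{lem:mid} it is heavy or balanced there. Counting the $b$-sets $B$ with $B\cap(U\cup V)=V$, we also get
\begin{equation}\label{eq:delta}
\delta\le b_2\ \text{ if }|U|=2,\qquad\delta<b_2\ \text{ if }|U|\ge3.
\end{equation}

\medskip
\noindent{\bf Case 1: $1$ is heavy in $(\m A^*,\m B^*)$.}
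By Observation~\ref{obs}, $y_2>b_2+2b_3$ and $y_2-\delta\le b_3$. So $\delta>b_2+b_3$, and \eqref{eq:delta} shows that $U=\{1\}$ and $V=\{v\}$ for some $v$. Consider the following families on $[n]\setminus\{1,v\}$:
\[
\m B_1=\{B\setminus\{1\}:B\in\m B,\ B\cap\{1,v\}=\{1\}\},\qquad
\m B_v=\{B\setminus\{v\}:B\in\m B,\ B\cap\{1,v\}=\{v\}\}.
\]
We have $|\m B_v\setminus\m B_1|=\delta$, and $|\m B_1|\ge|\m B_v|$ because $1$ has maximum degree. Therefore
\[
|\m B_1|\ge\delta>\binom{n-2}{b-1}-\binom{n-3}{b-1},\qquad
|\m B_1\cup\m B_v|\ge2\delta>\binom{n-2}{b-1}-\binom{n-4}{b-1}.
\]
The members of $\m A(\bar1)$ containing $v$ become, once $v$ is deleted, a family cross-intersecting with $\m B_1$. By Corollary~\ref{cor:KK} with $i=1$, there are fewer than $a_2+a_3$ of them. The members avoiding $v$ are cross-intersecting with $\m B_1\cup\m B_v$. By the corollary with $i=2$, there are fewer than $a_2$ of them. Thus $x_2<K$, although $1$ is light in $(\m A,\m B)$.

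\medskip
\noindent{\bf Case 2: $1$ is balanced in $(\m A^*,\m B^*)$.}
Now $y_1+y_2=2(b_2+b_3)$ and $y_2-\delta=b_2+b_3$. Since $y_1\le b_3$, we get $\delta\ge b_2$.

The family $\m A^*(\bar1)$ has $\binom{n-3}{a-2}$ members, and $|\m B^*(1)|=\binom{n-1}{b-1}-\binom{n-3}{b-1}$. By Corollary~\ref{cor:L}, $\m A^*(\bar1)$ consists of all $a$-subsets of $[2,n]$ containing some pair $C$. Hence $\m B^*(1)$ consists of all $(b-1)$-subsets of $[2,n]$ meeting $C$. In the same way, $\m B^*(\bar1)$ consists of all $b$-subsets of $[2,n]$ containing some pair $D$. As $\m A^*(\bar1)$ and $\m B^*(\bar1)$ are cross-intersecting and $n-1\ge a+b$, there is an element $w\in C\cap D$.

The degree of $w$ in $\m B^*$ is $\binom{n-2}{b-2}+b_2+b_3$, the same as that of $1$. The shift raised the maximum degree by $\delta>0$, so it raised the degree of $w$, and $w\in U$. By \eqref{eq:delta}, we have $U=\{1,w\}$, and $\m B$ contains every $b$-set $B$ with $B\cap(U\cup V)=V$.

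Write $V=\{v,v'\}$ with $v\notin C$, which is possible because $w\in C\setminus V$. Take a $(b-2)$-set $R$ disjoint from $U\cup V\cup C$. Then $V\cup R\in\m B$. By the minimality of $|U|$, the pair $(\{1\},\{v'\})$ does not move this set, so $\{1,v\}\cup R\in\m B$. This set contains $1$, so it stays in $\m B^*$. But it avoids $C$, a contradiction.

\medskip
This proves Lemma~\ref{lem:large} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
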